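\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{An exact Walsh-Hadamard transform in almost linear time\\ for digital image processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic algorithm is presented for the exact Walsh-Hadamard transform of a digital image with $N$ pixels, in any number of dimensions. For every fixed $\varepsilon>0$ and pixels of $O(\sqrt{\log N})$ bits, it takes $O(N(\log N)^{\varepsilon})$ operations on words of $\Theta(\log N)$ bits, all preprocessing included. The best previous algorithms take order $N\sqrt{\log N}$ operations, which is optimal for linear circuits. The same approach gives Boolean circuits with $O(N(\log N)^{1+\varepsilon})$ gates. This exponent is optimal, since any classical or quantum circuit needs $\Omega(N\log N)$ gates to produce the output. The transform is written as a telescoping sum of matrices in which the terms that need many arithmetic operations produce only short numbers. Applications to image filtering and to the detection of periodic patterns are derived.
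\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum computer applies the Walsh-Hadamard transform to $N=2^n$ amplitudes with only $n$ gates, while the classical fast transform uses $Nn$ additions and subtractions. The transform is also a standard tool for filtering and compressing images \cite{beauchamp}. It is therefore natural to ask how quickly the entire spectrum of an image can be obtained, with or without quantum hardware. Throughout, $N$ is the total number of pixels and $n=\log_2N$.

Shukla and Vedula \cite{sv} proposed a hybrid classical-quantum algorithm for this task and counted $O(N)$ operations. Their count treats all the measurement probabilities as exactly available at linear cost. If the probabilities are estimated by repeating the circuit, then the exact transform of a single row needs a number of repetitions at least quadratic in its length (Proposition~\ref{prop:shots}). The question of approaching linear cost with every operation counted thus remains.

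There has since been much progress on classical algorithms. Alman and Rao \cite{ar} lowered the leading constant of the fast transform. Alman \cite{lookup} saved a factor $\log n$ in bit operations over fixed finite fields, where each coefficient has only $O(1)$ bits. In 2026, OpenAI obtained a power saving in $n$ \cite{oaiA}, and then proved that the size of linear circuits for the transform lies between $\Omega(N\sqrt n)$ and $O(Nn^{1/2+\varepsilon})$ \cite{oaiB}. Alman \cite{alman26} attained $O(N\sqrt n)$ over $\QQ$. (We follow the account of these results in \cite[Section 14.3]{ye}.) Ye \cite{ye} determined the tradeoff between size and depth, and gave circuits of size $O(Nn^{1/2+\varepsilon})$ over $\ZZ$. A linear circuit that is correct on binary images is correct on all inputs. So the lower bound $\Omega(N\sqrt n)$ applies to linear circuits even when the pixels have one bit.

In the present work we show that this is not a barrier for a digital computer. For integer images with root mean square at most $2^B$, we compute the exact transform in
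\[
O\bigl(Nn^{\varepsilon}(1+B/\sqrt n)\bigr)
\]
word operations in the worst case (Theorem~\ref{thm:ram}). For $B=O(\sqrt n)$, which covers every fixed pixel depth, the exponent of $\log N$ drops from $1/2$ to an arbitrarily small number. For Boolean circuits it drops from $3/2$ to the optimal value $1$, again up to $\varepsilon$ (Theorem~\ref{thm:bool}). Table~\ref{tab} gives the comparison.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Method} & \textbf{Operations} & \textbf{Boolean gates}\\
\midrule
Fast Walsh-Hadamard transform & $O(Nn)$ on words & $O(Nn^2)$\\
Rational circuits \cite{alman26,ye} & $O(N\sqrt n)$ in $\QQ$ & \\
Integer circuits \cite{ye}, evaluated modulo $2^{O(n)}$ & $O(Nn^{1/2+\varepsilon})$ on words & $O(Nn^{3/2+\varepsilon})$\\
This paper & $O(Nn^{\varepsilon})$ on words & $O(Nn^{1+\varepsilon})$\\
\midrule
Lower bound from the output & $\Omega(N)$ on words & $\Omega(Nn)$\\
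\bottomrule
\end{tabular}
\caption{Cost of the exact transform of $N=2^n$ pixels of $O(\sqrt n)$ bits.}\label{tab}
\end{table}

Our starting point is the non-rigidity of the Walsh-Hadamard matrix, due to Alman and Williams \cite{aw}: the matrix is a sparse matrix plus one of low rank. We use a decomposition through subset sums, as in \cite{alman21}, with a width parameter $h$. Up to small factors, the sparse part produces numbers with only $B+h$ significant bits, and the low-rank part can be applied with $n/h$ arithmetic operations per pixel. The difference of the decompositions at $h$ and $2h$ has both properties. For short pixels it therefore costs about $h\cdot(n/h)=n$ bit operations per pixel, which is one word operation. Telescoping over $O(\log n)$ values of $h$ gives the transform. This use of all scales, each at its own precision, is the main new idea.

Section~\ref{sec:wht} contains the definitions, the bounds for quantum computation, and the linear circuits that serve as subroutines. The algorithm and its proof are in Section~\ref{sec:approach}. Section~\ref{sec:image} treats multi-dimensional images, Section~\ref{sec:examples} gives two applications, and Section~\ref{sec:conclusion} concludes.

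\section{Walsh-Hadamard Transform}\label{sec:wht}

We identify an index $u\in\{0,\dots,N-1\}$ with its string of $n$ bits and with the set of positions of its ones. Logarithms are to base $2$, and $n$ is assumed to be sufficiently large. The notation $\tO$ hides a fixed power of $\log n=\log\log N$.

\begin{defn}
Let $W_n[u,v]=(-1)^{|u\cap v|}$. The Walsh-Hadamard transform of $x\in\ZZ^N$ is the integer vector $W_nx$. The orthonormal transform is $N^{-1/2}W_nx$, and $W_n^2=NI$.
\end{defn}

Let $Z=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $Z_n=Z^{\otimes n}$, so that $Z_n[u,t]$ is $1$ if $t\subseteq u$ and $0$ otherwise. Let $\Delta_n=\diag((-2)^{|t|})$. From $\sum_{t\subseteq u\cap v}(-2)^{|t|}=(-1)^{|u\cap v|}$ we get the well-known identity
\begin{equation}\label{eq:zdz}
W_n=Z_n\Delta_nZ_n^T .
\end{equation}

We use three classical models. A \emph{linear circuit} over a commutative ring has gates $(\xi,\eta)\mapsto a\xi+b\eta$ with constants $a,b$. A \emph{Boolean circuit} has gates with two inputs. In both cases the size is the number of gates. The \emph{word RAM} has words of $\Theta(n)$ bits, at least $n$, with addition, subtraction, multiplication, comparison, shifts, bitwise operations and memory access at unit cost. Integers are written in two's complement.

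We also use the transposition principle \cite{bcs}. A linear circuit for a matrix can be reversed to give one for its transpose, with size linear in the number of gates, inputs and outputs.

\subsection{Quantum Walsh-Hadamard Transform}

Algorithm~1 of \cite{sv} replaces the entry $a_0$ of its input by $b_0=\epsilon+\sum_k|a_k|$, for a fixed $\epsilon>0$. It prepares the resulting vector, divided by its norm $c$, as a quantum state and applies Hadamard gates. It returns the numbers $c\sqrt{p_k}-(b_0-a_0)/\sqrt N$, where $p_k$ is the probability of outcome $k$.

\begin{prop}\label{prop:shots}
Suppose that the $p_k$ are estimated from $T$ runs. If the result determines the exact transform with probability at least $2/3$ for every $a\in\{0,1\}^N$, then $T\ge N^2/72$.
\end{prop}

\begin{proof}
Take two inputs with $a_0=0$ and $N/2$ ones that differ by moving a single one. They have the same $a_0$, $b_0$ and $c\ge N/2$, so only the outcomes can distinguish them. The two states have inner product $1-c^{-2}$. For $T$ copies the trace distance is $\sqrt{1-(1-c^{-2})^{2T}}\le\sqrt{8T}/N$, and it must be at least $1/3$.
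\end{proof}

The next bound applies to every method.

\begin{prop}\label{prop:lower}
Consider a Boolean or quantum circuit with gates of bounded arity that receives the bits of $x\in\{0,1\}^N$ and outputs the bits of $W_nx$ with probability at least $2/3$. It has $\Omega(Nn)$ gates.
\end{prop}

\begin{proof}
Let $u\ne u'$ be nonzero and $1\le i\le n-1$. Among the $v$ with $W_n[u,v]=1$, each sign of $W_n[u',v]$ occurs $N/4$ times. Let $x$ be the indicator of $2^{i-1}$ indices of each kind. Then $(W_nx)_u=2^i$ and $(W_nx)_{u'}=0$. Hence the $(N-1)(n-1)$ output bits indexed by $(u,i)$ are distinct nonconstant functions of $x$. At most $N$ of them are input bits. Each of the others occupies its own wire, and some gate must act on that wire.
\end{proof}

\subsection{Fast Linear Circuits}

Apart from textbook facts, our proofs rely on one external result. It is the case of \cite[Theorem 14.3]{ye} in which the field is $\QQ$, every factor is $Z$, and the depth is $\lceil\sqrt k\rceil$.

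\begin{thm}[Ye]\label{thm:ye}
There is an absolute constant $c$ with the following property. For every $k\ge1$ and $s=\lceil\sqrt k\rceil$, we can write $Z_k=L_s\cdots L_1$, where the $L_i$ are rational matrices, possibly rectangular, with at most $cs2^k$ nonzero entries in total.
\end{thm}

This statement gives no bound on the coefficients or on the time needed to find them. We need circuits that can be constructed quickly and reduced modulo short integers. We obtain them by applying Theorem~\ref{thm:ye} for one fixed $k$ and taking Kronecker powers.

The size bound in the next lemma is known \cite{oaiB,ye}. The recursion follows the finite tensor savings of \cite{oaiA}, and the borrowing of occupied registers follows \cite{bc,catalytic}. We give a full proof because the last assertion and the control of the moduli are needed later.

\begin{lem}\label{lem:uniform}
Fix $\alpha\in(1/2,1]$. There is a positive integer $M_\alpha$ such that, for every $M$ coprime to $M_\alpha$ and every $n\ge1$, the matrices $Z_n$ and $W_n$ have linear circuits over $\ZZ/M$ of size $O(2^nn^\alpha)$. They can be constructed in time $2^n(n+\log M)^{O(1)}$.
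\end{lem}

\begin{proof}
By \eqref{eq:zdz} it suffices to treat $Z_n$. A \emph{stage} performs updates $\xi_a\gets\xi_a+c_{ab}\xi_b$, with nonzero rational $c_{ab}$, on disjoint pairs of coordinates. Its \emph{density} $\rho$ is the fraction of the coordinates that lie in these pairs. A \emph{program} is a product of stages and invertible rational monomial matrices, that is, scaled permutations. Its \emph{price} is the sum of $\sqrt\rho$ over its stages. Inversion and transposition preserve the price. We first show that $Z_{2k}$ is a program of price $O(\sqrt k)$ on exactly $2^{2k}$ coordinates. The implied constants in Steps 1--3 are absolute.

Put $K=2^k$, $s=\lceil\sqrt k\rceil$ and $E=\lceil c+1\rceil sK$. Let $\lambda=O(s)$ be the least power of two with $\lambda K\ge4E$. We work with $\lambda$ blocks of $K$ coordinates.

\emph{Step 1: sparse updates.} Let $\xi,\eta,e$ be disjoint sets of coordinates with $|e|=E$, and let $\Lambda$ have at most $E$ nonzero entries. We claim that $\eta\gets\eta+\Lambda\xi$, with all other coordinates unchanged, has price $O(1)$.

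Assign a cell of $e$ to each nonzero entry of $\Lambda$. This gives $\Lambda=\Gamma\Gamma'$, where each column of $\Gamma$ and each row of $\Gamma'$ has at most one nonzero entry. To perform $\eta\gets\eta+\Gamma e$, scale the assigned cells, and sum the cells of each row of $\Gamma$ in place along a binary tree. Add the sums to $\eta$, and then undo the trees and the scaling. Round $i$ of the trees has at most $E/2^{i-1}$ additions, so the price is $O(1+\sum_i2^{-i/2})=O(1)$. The update $e\gets e+\Gamma'\xi$ is the transpose of an update of this form. The sequence
\[
\eta\gets\eta-\Gamma e,\qquad e\gets e+\Gamma'\xi,\qquad \eta\gets\eta+\Gamma e,\qquad e\gets e-\Gamma'\xi
\]
proves the claim, whatever the initial contents of $e$.

\emph{Step 2: a pipeline.} Take distinct blocks $x_1,y_1,\dots,x_{s'},y_{s'}$ with $s'\le s$. We perform all the updates $y_a\gets y_a+Z_kx_a$ at total price $O(s)$.

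After coordinates that receive no wire are deleted, the layers of the factorization in Theorem~\ref{thm:ye} have at most $E$ coordinates in total. Borrow registers $v_0,\dots,v_s$ for these layers, and the cells $e$, from the other blocks. Let $U$ perform $v_i\gets v_i+L_iv_{i-1}$, first for all odd $i$ and then for all even $i\ge2$. By Step~1 its price is $O(1)$. The block of $U^j$ from $v_0$ to $v_s$ is $\gamma_jZ_k$ for an integer $\gamma_j\ge0$. Each application of $U$ advances at most two layers. With $j_0=\lceil s/2\rceil$ we therefore have $\gamma_j=0$ for $j<j_0$, while $\gamma_{j_0}>0$.

Let $T$ be the invertible lower triangular matrix of order $s'$ with $T_{ab}=\gamma_{j_0+a-b}$ for $b\le a$. For $\tau=1,\dots,s'+j_0-1$ do the following.
\begin{enumerate}[(i)]
\item If $\tau\le s'$, add $x'_\tau=\sum_b(T^{-1})_{\tau b}x_b$ to $v_0$.
\item Apply $U$.
\item If $\tau\ge j_0$, add $v_s$ to $y_{\tau-j_0+1}$.
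\end{enumerate}
The update in (i) has at most $sK$ nonzero entries, so each round has price $O(1)$. The block $y_a$ gains $\sum_bT_{ab}Z_kx'_b=Z_kx_a$, plus a linear function of the initial contents of the $v_i$. Restore the $v_i$ by undoing the operations (i) and (ii) in reverse order. To cancel the unwanted term, repeat the procedure and the restoration with (i) omitted and with subtraction in (iii).

\emph{Step 3: working in place.} We have $Z_k^{-1}=\Theta Z_k\Theta$, where $\Theta=\diag((-1)^{|u|})$. So Step~2 also applies to $-Z_k^{-1}$. The three updates
\[
y\gets y+Z_kx,\qquad x\gets x-Z_k^{-1}y,\qquad y\gets y+Z_kx
\]
send $(x,y)$ to $(-Z_k^{-1}y,Z_kx)$. Monomial matrices before and after turn this into the map $(x,y)\mapsto(Z_kx,Z_ky)$. The $\lambda/2$ pairs of blocks form $O(1)$ groups of at most $s$ pairs. Hence $I_\lambda\otimes Z_k$ has price $O(s)$.

For large $k$ the number $\lambda$ divides $K$. Running copies side by side does not change the densities, so $I_K\otimes Z_k$ has price $O(s)$. The same then holds for $Z_k\otimes I_K$ and for their product $Z_{2k}$.

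\emph{Step 4: recursion.} We have shown that $Z_\kappa$ is a program of price at most $C\sqrt\kappa$ for all large even $\kappa$. Fix $\kappa$ with $C\kappa^{1/2-\alpha}\le1/2$, and fix one such program. Write $n=\kappa t+t'$ with $0\le t'<\kappa$. Apply $t'$ factors $Z$ directly, and compute $Z_{\kappa t}$ by taking the $t$-th Kronecker power of each factor of the program.

A Kronecker power of a monomial matrix costs one gate per coordinate. A stage of density $\rho$ is conjugate, by a monomial matrix, to $(I\otimes Z)\oplus I$. Up to monomial matrices, its $t$-th Kronecker power is thus a direct sum of matrices $Z_i$ with $0\le i\le t$. The summands $Z_i$ occupy a fraction $\binom ti\rho^i(1-\rho)^{t-i}$ of the coordinates.

Let $F(n)$ be the resulting number of gates per coordinate, so that $F(n)\le n$ for $n<\kappa$. Suppose that $F(i)\le Ai^\alpha$ for $i<n$. Concavity and $\rho^\alpha\le\sqrt\rho$ give, with a constant $c_\kappa$,
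\[
F(n)\le c_\kappa+\sum_{\text{stages}}A(\rho t)^\alpha\le c_\kappa+AC\sqrt\kappa\,(n/\kappa)^\alpha\le c_\kappa+\tfrac12An^\alpha .
\]
The induction closes with $A=\max(\kappa,2c_\kappa)$.

Every coefficient is a product of the nonzero constants of the fixed program and their inverses. Let $M_\alpha$ be the product of the absolute values of their numerators and denominators. The recursion lists each gate and its coefficients modulo $M$ in time $(n+\log M)^{O(1)}$.
\end{proof}

From now on $\alpha\in(1/2,1]$ is fixed, and implied constants may depend on it.

\section{Multiscale Approach for Walsh-Hadamard Transform}\label{sec:approach}

For an integer $h\ge1$, the \emph{band} of width $h$ is the set of $u$ with $\bigl||u|-n/2\bigr|\le h$. Let $P_h$ be the diagonal projection onto the band, and let $Q_h=I-P_h$. Define
\[
S_h=P_hZ_nP_h\Delta_nZ_n^TP_h,\qquad R_h=W_n-S_h .
\]
Then $S_h=W_n$ for $h\ge n/2$. By \eqref{eq:zdz},
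\begin{equation}\label{eq:R}
R_h=(W_nQ_h)^T+P_h(W_nQ_h)+P_h(Z_nQ_h)\Delta_n(Z_nQ_h)^TP_h .
\end{equation}
We show that $S_h$ produces short numbers and that $R_h$ has small linear circuits.

Call $(u,t,v)$ an \emph{$h$-chain} if all three sets lie in the band and $t\subseteq u\cap v$. The entry $S_h[u,v]$ is the sum of $(-2)^{|t|}$ over the $h$-chains $(u,t,v)$.

\begin{lem}\label{lem:window}
For fixed $u$, and also for fixed $v$, there are at most $(n+1)^{4h}$ $h$-chains. Let $a(h)=\max(0,\lceil n/2-h\rceil)$. For $x\in\ZZ^N$, every entry of $S_hx$ is divisible by $2^{a(h)}$, and
\[
\norm{S_hx}_\infty\le2^{n/2+h}(n+1)^{4h}\norm{x}_\infty .
\]
\end{lem}

\begin{proof}
Given one end, a chain is determined by $u\setminus t$ and $v\setminus t$. Each of these sets has at most $2h$ elements, so it can be chosen in at most $(n+1)^{2h}$ ways. The other assertions follow from $a(h)\le|t|\le n/2+h$.
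\end{proof}

Call a modulus $M$ \emph{admissible} if $\log M\le n^3$ and all its prime factors exceed $4n^2$. For large $n$, such a modulus is coprime to $M_\alpha$.

An index outside the band has an excess of zeros or of ones. This excess is visible on most small sets of bit positions, but no single small set works for all indices. We overcome this by coding across several inputs, so that each coded input vanishes where its own set of positions fails. Forcing prescribed zeros in this way is the idea of coding for memories with defects \cite{kt}, also used in coded matrix-vector multiplication \cite{shortdot}.

\begin{lem}\label{lem:tail}
Let $1\le h\le n$ and let $M$ be admissible. The matrices $Z_nQ_h$, $W_nQ_h$ and $R_h$ have linear circuits over $\ZZ/M$ of size $\tO(N(n/h)^{2\alpha})$, constructible in time $Nn^{O(1)}$.
\end{lem}

\begin{proof}
By \eqref{eq:R} and transposition, it suffices to treat $A^{\otimes n}Q_h$ for $A\in\{Z,W_1\}$. Put
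\[
k=\lceil32(n/h)^2\ln n\rceil,\qquad\tau=\frac{kh}{4n}.
\]
If $k>n$, Lemma~\ref{lem:uniform} already gives size $O(Nk^\alpha)$. Assume $k\le n$, so that $h^2\ge32n\ln n$.

\emph{Forming a batch.} Choose a prime $q\in[n,2n]$. Put $L'=q(q-1)$, and let $L=2^\ell$ satisfy $L'/4<L\le L'/2$. Then $\ell=O(\log n)$ and $\ell\le h$. Let $m=n-\ell$. Split $Q_hx$ according to $\ell$ of the index bits into vectors $x_0,\dots,x_{L-1}$ of length $2^m$. It suffices to compute every $A^{\otimes m}x_c$, since the other $\ell$ factors cost $O(N\ell)$ gates.

For $u\in\{0,1\}^m$, put $\sigma_i(u)=(-1)^{u_i}$ for $0\le i<m$ and $\sigma_i(u)=0$ for $m\le i<q$. Outside the band, the sum of all $n$ signs exceeds $2h$ in absolute value. As $\ell\le h$, each $x_c$ is supported on
\[
\Omega=\Bigl\{u:\Bigl|\sum_i\sigma_i(u)\Bigr|>h\Bigr\}.
\]
Hoeffding's inequality gives $|\Omega|\le2^{m+1}e^{-h^2/(2n)}\le2^{m+1}n^{-16}$.

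\emph{Sampling positions.} Let $J_1,\dots,J_{L'}$ be the progressions $\{a+bi:0\le i<k\}\subseteq\FF_q$, one for each $(a,b)$ with $b\ne0$. Say that $u$ is \emph{visible} to $j$ if $|\sum_{i\in J_j}\sigma_i(u)|\ge\tau$. We need two facts.

\begin{enumerate}[(a)]
\item Every $u\in\Omega$ is visible to at least $L$ values of $j$. Indeed, any two terms of a uniformly random progression form a uniform pair of distinct elements. So the sampled signs have nonpositive covariances, and their sum has variance at most $k$. Its mean has absolute value at least $kh/q\ge2\tau$. By Chebyshev's inequality, $u$ is invisible with probability at most $k/\tau^2=16n^2/(kh^2)\le1/2$.
\item For fixed $j$, visibility depends only on the bits of $u$ in $J_j'=J_j\cap\{0,\dots,m-1\}$. By Hoeffding's inequality, the fraction of the patterns on $J_j'$ that are visible is at most $2e^{-\tau^2/(2k)}=2e^{-kh^2/(32n^2)}\le2/n$.
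\end{enumerate}

\emph{Encoding.} Let $G[c,j]=j^c$ for $0\le c<L$ and $1\le j\le L'$. Since $L'<4n^2$, differences of distinct nodes $j$ are units modulo $M$. Hence any $L$ columns of $G$ form an invertible Vandermonde matrix. For each $u\in\Omega$, use (a) to fix $L$ values of $j$ to which $u$ is visible. Solve
\[
x_c(u)=\sum_{j=1}^{L'}G[c,j]\,z_j(u)\qquad(0\le c<L)
\]
with $z_j(u)=0$ for all other $j$. For $u\notin\Omega$, set every $z_j(u)$ to zero. The inverse matrices do not depend on $x$. Applying them takes $O(L^2|\Omega|)=O(N)$ gates.

\emph{Transforming.} The vector $z_j$ is supported on the indices visible to $j$. First apply the factors $A$ at the positions outside $J_j'$, one at a time. This does not mix different patterns on $J_j'$, so it is needed only for the visible patterns. By (b) it takes $O(m2^m/n)=O(2^m)$ gates. Then apply the at most $k$ factors at the positions in $J_j'$ by Lemma~\ref{lem:uniform}, with $O(2^mk^\alpha)$ gates. All the vectors $A^{\otimes m}z_j$ together cost $O(Nk^\alpha)$ gates.

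\emph{Decoding.} We have $A^{\otimes m}x_c=\sum_jG[c,j]A^{\otimes m}z_j$, so it remains to apply $G$ at each of the $2^m$ indices. The matrix $G^T$ evaluates a polynomial at $L'$ fixed points. Fast multipoint evaluation takes $O(L'\log^3L')$ ring operations \cite[Chapters 8--10]{vzgg}. With the divisors and their reciprocal series precomputed, it is a linear circuit. After transposition, decoding costs $O(N\log^3n)$ gates.

The total is $O(N(k^\alpha+\log^3n))=\tO(N(n/h)^{2\alpha})$. The visibility tests and the inverse matrices take time $n^{O(1)}$ for each $u$, which gives the construction time.
\end{proof}

We now combine the two lemmas. Put $h_j=2^j\lceil\sqrt n\rceil$, and let $r=O(\log n)$ be the least index with $h_r\ge n/2$. Then $h_r<n$. Define
\begin{equation}\label{eq:D}
D_0=S_{h_0},\qquad D_j=S_{h_j}-S_{h_{j-1}}=R_{h_{j-1}}-R_{h_j}\quad(1\le j\le r).
\end{equation}
Thus $W_n=D_0+\dots+D_r$. The first expression for $D_j$ bounds the length of the result, and the second is used to compute it.

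\begin{lem}\label{lem:scale}
Let $0\le j\le r$ and let $\beta\le n^2$ be a positive integer. There is a Boolean circuit of size
\[
\tO\bigl(N(n/h_j)^{2\alpha}(\beta+h_j)\bigr)
\]
that computes $D_jx$ for all $x\in\ZZ^N$ with $\norm{x}_\infty\le2^\beta$. It is constructible in time $Nn^{O(1)}$.
\end{lem}

\begin{proof}
Put $a=a(h_j)$. The function $a(h)$ is nonincreasing, and $n/2+h_j\le a+2h_j$. By Lemma~\ref{lem:window}, $z=2^{-a}D_jx$ is therefore an integer vector with
\[
\norm{z}_\infty\le Y:=2^{\beta+2h_j+1}(n+1)^{4h_j}.
\]
Choose a prime $p\in(4n^2,8n^2]$, and let $M$ be the least power of $p$ greater than $2Y$. Then $\log M=O(\beta+h_j\log n)$, so $M$ is admissible.

The matrix $D_j$ has a linear circuit over $\ZZ/M$ of size $\tO(N(n/h_j)^{2\alpha})$. For $j\ge1$ this follows from \eqref{eq:D} and Lemma~\ref{lem:tail}. For $j=0$ it follows from the definition of $S_{h_0}$ and Lemma~\ref{lem:uniform}, because $n^\alpha=O((n/h_0)^{2\alpha})$.

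Evaluate this circuit and multiply by $2^{-a}$ modulo the odd number $M$. The representatives in $(-M/2,M/2)$ are exactly the entries of $z$. Appending $a$ zero bits gives $D_jx$. With fast integer multiplication and division \cite{ss,vzgg}, each operation modulo $M$ takes $\tO(\log M)=\tO(\beta+h_j)$ Boolean gates.
\end{proof}

Since $h_j\ge\sqrt n$ and $2\alpha\ge1$, every scale satisfies
\begin{equation}\label{eq:balance}
(n/h_j)^{2\alpha}(B+h_j)\le n^\alpha(B+\sqrt n).
\end{equation}

\begin{thm}\label{thm:bool}
Fix $\varepsilon>0$ and let $1\le B\le n$ be an integer. There is a Boolean circuit of size $O(Nn^\varepsilon(n+B\sqrt n))$ that computes $W_nx$ for all $x\in\ZZ^N$ with $\norm{x}_\infty\le2^B$. For $B=O(\sqrt n)$, the minimum size of such a circuit is $N(\log N)^{1+o(1)}$.
\end{thm}

\begin{proof}
Use Lemma~\ref{lem:scale} with $\beta=B$ for every $j$, and add the results with $\tO(Nn)$ gates. By \eqref{eq:balance}, the total size is $\tO(Nn^\alpha(B+\sqrt n))$. We may assume $\varepsilon\le1$ and take $\alpha=(1+\varepsilon)/2$. The last assertion follows from this bound and Proposition~\ref{prop:lower}.
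\end{proof}

On a word RAM we evaluate $\Theta(n)$ copies of a Boolean circuit at once, one in each bit position of a word. This technique is known as bit slicing \cite{biham}. We can also weaken the hypothesis on $x$ to a bound on its mean square, because the large entries are then few enough to be treated one at a time. This matters for filtering, since the spectrum of an image usually has a few very large coefficients.

In Algorithm~\ref{alg:main}, the constant $c_0\ge1$ is chosen so that the circuits of Lemma~\ref{lem:scale} for length $2^m$ and all scales can be constructed in time $O(2^mm^{c_0})$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{An integer $1\le B\le n$ and a vector $x\in\ZZ^N$ with $\sum_vx_v^2\le4^BN$.}
\KwOutput{The vector $W_nx$.}
Set $g=\lceil c_0\log n\rceil$ and $m=n-g$. Below, $h_j$, $r$, $S_h$ and $D_j$ refer to length $2^m$.\;
Apply the ordinary fast transform to $g$ of the index bits. Split the result into $2^g$ vectors $x_c$ of length $2^m$, and set every $y_c=0$.\;
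For $0\le j\le r$, set $\beta_j=B+g+(2h_j+1)\lceil\log(m+1)\rceil$. Let $x_c^{[j]}$ be $x_c$ with the entries of absolute value above $2^{\beta_j}$ replaced by zero.\;
\For{$j\gets0$ \KwTo $r$}{
Construct the circuit of Lemma~\ref{lem:scale} for $D_j$ and $\beta_j$.\;
Evaluate it by bit slicing over $c$, and add $D_jx_c^{[j]}$ to each $y_c$.\;
}
\For{$j\gets0$ \KwTo $r-1$}{
Add $S_{h_j}(x_c^{[j+1]}-x_c^{[j]})$ to each $y_c$, by listing the $h_j$-chains of each nonzero entry.\;
}
\Return{the concatenation of the $y_c$.}
\caption{A multiscale algorithm for the exact Walsh-Hadamard transform.}\label{alg:main}
\end{algorithm}

\begin{thm}\label{thm:ram}
Fix $\varepsilon\in(0,1]$ and take $\alpha=(1+\varepsilon)/2$. Algorithm~\ref{alg:main} is deterministic and computes $W_nx$ exactly in $O(Nn^\varepsilon(1+B/\sqrt n))$ word operations, including the construction of all circuits.
\end{thm}

\begin{proof}
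\emph{Correctness.} After line~2, the sum of the squares of all entries is at most $2^g4^BN\le4^{B+g}N$. Every entry is thus at most $2^{B+g+n/2}\le2^{\beta_r}$ in absolute value, so $x_c^{[r]}=x_c$. Summation by parts in \eqref{eq:D} gives
\[
y_c=\sum_{j=0}^rD_jx_c^{[j]}+\sum_{j=0}^{r-1}S_{h_j}\bigl(x_c^{[j+1]}-x_c^{[j]}\bigr)=S_{h_r}x_c^{[r]}=W_mx_c .
\]
Since $W_n=W_g\otimes W_m$, the output is $W_nx$.

\emph{Preparation.} All inputs, outputs and partial sums of the steps have $\tO(n)$ bits, so each occupies $\tO(1)$ words. Lines 2 and 3 take time $\tO(N)$. For large $n$ we have $\beta_j\le m^2$, so Lemma~\ref{lem:scale} applies. Constructing the circuits takes time $O(2^mm^{c_0})=O(N)$.

\emph{Evaluation.} Let $w$ be the power of two in $(n/2,n]$. It divides $2^g$, and we process the vectors $x_c$ in groups of $w$. One word holds the values of one wire in $w$ copies of the circuit, so a gate costs $O(1)$ word operations per group. Conversion to and from this layout consists of transposing $w\times w$ bit matrices. Each transposition takes $O(w\log w)$ operations, by swapping off-diagonal blocks with masks and shifts at each of the $\log w$ block sizes. The conversions cost $\tO(N)$ in total. As $\beta_j=B+\tO(h_j)$, Lemma~\ref{lem:scale} and \eqref{eq:balance} bound the time for the gates by
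\[
\frac{2^g}{w}\,\tO\bigl(2^mn^\alpha(B+\sqrt n)\bigr)=\tO\bigl(Nn^{\alpha-1/2}(1+B/\sqrt n)\bigr).
\]

\emph{Large entries.} Over all $c$, the number of entries of absolute value above $2^{\beta_j}$ is at most
\[
4^{B+g-\beta_j}N\le N(m+1)^{-4h_j-2}.
\]
For each of them we list the at most $(m+1)^{4h_j}$ candidate chains from the proof of Lemma~\ref{lem:window}, spending time $O(n)$ on each. This takes time $O(N/n)$ per scale.

The sum of these costs is $\tO(Nn^{\varepsilon/2}(1+B/\sqrt n))$, which proves the theorem.
\end{proof}

\section{Algorithms for Image Processing}\label{sec:image}

Let $f$ be an integer array of size $N_1\times\dots\times N_d$, where $N_i=2^{n_i}$. Put $n=\sum_in_i$ and $N=\prod_iN_i$. The orthonormal $d$-dimensional transform used in \cite{sv} is
\begin{equation}\label{eq:multi}
F_{u_1,\dots,u_d}=\frac1{\sqrt N}\sum_{v_1,\dots,v_d}(-1)^{\sum_i|u_i\cap v_i|}f_{v_1,\dots,v_d}.
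\end{equation}
We represent it exactly by the integer array $\sqrt N\,F$. For a square image, $\sqrt N$ is a power of two, and the normalization only moves the binary point.

\begin{cor}\label{cor:image}
Fix $\varepsilon>0$. If $f$ has root mean square at most $2^B$ for an integer $1\le B\le n$, then \eqref{eq:multi} can be computed exactly in $O(Nn^\varepsilon(1+B/\sqrt n))$ word operations, in either the natural or the sequency order. The implied constant does not depend on $d$.
\end{cor}

\begin{proof}
Concatenate the $d$ indices into one string of $n$ bits. The sum in \eqref{eq:multi} becomes $W_nf$, and Theorem~\ref{thm:ram} applies. Along each axis, the sequency index $s$ corresponds to the natural index obtained by reversing the bits of $s\oplus\lfloor s/2\rfloor$. The resulting permutation $\pi$ of $\{0,1\}^n$ is linear over $\FF_2$. Its table is filled in $O(N)$ operations from $\pi(2^i+s)=\pi(2^i)\oplus\pi(s)$ for $s<2^i$.
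\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[i.]
\item The array is transformed as a single vector. With separate passes over the rows and the columns, the second pass could receive numbers of $\Omega(n)$ bits, and the saving would be lost.
\item The running time is $o(N\sqrt{\log N})$ whenever $B\le n^{1-\delta}$ for a fixed $\delta>0$ and $\varepsilon$ is small enough. For $B=\Theta(n)$ we obtain no improvement.
\item The lower bound of \cite{oaiB} concerns linear circuits. It does not cover Algorithm~\ref{alg:main}, which uses several moduli and treats many bits in one operation.
\item For $\alpha=1$, Lemma~\ref{lem:uniform} is given by the ordinary fast transform, and Theorem~\ref{thm:ye} is not needed. The same proof then gives $\tO(N\sqrt n)$ word operations for $B=O(\sqrt n)$. So the factor $\sqrt n$ gained here is separate from the one gained in \cite{oaiB,alman26,ye}, and the two multiply.
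\item By Proposition~\ref{prop:lower} and Theorem~\ref{thm:bool}, a quantum circuit that outputs the exact spectrum of an image of fixed pixel depth saves at most a factor $(\log N)^{o(1)}$ in gates over the best classical circuit.
\end{enumerate}
\end{remark}

\section{Computational Examples}\label{sec:examples}

We return to the two applications considered in \cite{sv}. The examples are analytical, and no experiments were carried out.

\subsection{Example 1 - Image Filtering}

Let $\mu\in[-1,1]^N$ be any mask whose entries are binary fractions of $O(n)$ bits. The filtered image is
\[
f'=N^{-1}W_n\diag(\mu)W_nf .
\]
Suppressing a block of high sequencies, as in \cite{sv}, is one choice of $\mu$. The mask may also be chosen after the spectrum is known, as in thresholding.

\begin{prop}\label{prop:filter}
Fix $\varepsilon>0$. Let $f\in\ZZ^N$ with $\norm{f}_\infty\le2^B$, where $B\ge1$ and $b\ge0$ are integers with $B+b<n$. An image $f''$ whose mean squared error from $f'$ is at most $4^{-b-1}$ can be computed in $O(Nn^\varepsilon(1+(B+b)/\sqrt n))$ word operations.
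\end{prop}

\begin{proof}
Compute $y=W_nf$ and put $\theta=2^{b-\lfloor n/2\rfloor}$. Round $\theta\diag(\mu)y$ to the nearest integer vector $z$. The rounding error $e$ satisfies $\norm{e}_2\le\sqrt N/2$. Since $\norm{y}_2\le2^BN$,
\[
\norm{z}_2\le\theta2^BN+\sqrt N/2\le2^{B+b+1}\sqrt N .
\]
So Theorem~\ref{thm:ram} applies to $z$ with parameter $B+b+1$. Return $f''=(\theta N)^{-1}W_nz$. Then
\[
\frac1N\norm{f''-f'}_2^2=\frac{\norm{e}_2^2}{\theta^2N^2}\le\frac1{4\theta^2N}\le4^{-b-1}.\qedhere
\]
\end{proof}

For $8$-bit pixels, the peak signal-to-noise ratio of $f''$ relative to $f'$ is thus at least $10\log_{10}(255^2\cdot4^{b+1})>54+6b$ decibels. The cost is $O(N(\log N)^\varepsilon)$ for all $b=O(\sqrt{\log N})$.

\subsection{Example 2 - Periodic Banding Noise}

The filter for vertical bands in \cite{sv} deletes the first row of the spectrum except its constant term. This amounts to subtracting the mean of each column and adding back the mean of the image. It therefore takes $O(N)$ classical operations and needs no transform. The same holds for horizontal bands.

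The spectrum is useful when the pattern is unknown and must be identified. The rows of $W_n$, viewed as images, include stripes and checkerboards of every dyadic period. Let $f\in\{-1,1\}^N$ be a binary image and let $y=W_nf$. Then $f$ differs from row $u$ in $(N-y_u)/2$ pixels, and from its negative in $(N+y_u)/2$ pixels. By Theorem~\ref{thm:ram}, all these distances, and hence a closest pattern, are found in $O(N(\log N)^\varepsilon)$ word operations. The same computation gives maximum-likelihood decoding of the first-order Reed-Muller code on the binary symmetric channel, and the nonlinearity of a Boolean function from its truth table.

\section{Conclusion}\label{sec:conclusion}

The exact multi-dimensional Walsh-Hadamard transform of an image with $N$ pixels of $O(\sqrt{\log N})$ bits can be computed deterministically in $O(N(\log N)^\varepsilon)$ word operations, for every fixed $\varepsilon>0$. This is below the $\Theta(N\sqrt{\log N})$ operations needed by linear circuits, and no qubits are required. The Boolean circuit complexity of the problem is $N(\log N)^{1+o(1)}$, and quantum circuits cannot lower this exponent.

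The result is asymptotic. Its constants depend on $\varepsilon$, and we claim no advantage at practical image sizes. We have also not reached a bound of exactly $O(N)$. Whether that is possible, and whether a similar saving exists for pixels that fill a whole word, remain open.

\end{document}
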